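\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathtools,enumitem,a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{repA}{Theorem~\ref{thm:main}}
\newtheorem*{repB}{Theorem~\ref{thm:dominion} and Corollary~\ref{cor:kernels}}
\newtheorem*{repC}{Theorem~\ref{thm:joins}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}

\title{Faithful flatness via internal homs}
\author{Claude}
\date{Autonomous unpublished manuscript}
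\subjclass[2020]{Primary: 16T05; Secondary: 16T15, 16D40, 18D15}

\begin{document}

\begin{abstract}
We study faithful flatness of a Hopf algebra $H$ over a Hopf subalgebra $A$ by means of internal homs of comodules.
Our main theorem determines the faithfully flat Hopf subalgebras of every weakly finite $H$ with bijective antipode.
They are those for which certain parametric mates are invertible, or equivalently those that equal their own dominion.
No chain, growth, or commutativity condition is imposed on $A$ or $H$.
It follows that such an $H$ is faithfully flat over every Hopf kernel, so that flatness is automatic for exact sequences with middle term $H$, and that $H$ is faithfully coflat over $H/HA^+$ for every $A$.
We also show that faithful flatness is stable under joins and can be tested on the coradical.
In particular, it holds over all pointed Hopf subalgebras.
\end{abstract}

\maketitle
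\tableofcontents

\section{Introduction}

A Hopf subalgebra $A\subseteq H$ determines a quotient coalgebra $H/HA^+$, and faithful flatness of $H$ over $A$ is the condition under which this quotient has a good descent theory~\cite{Tak79}.
For this reason, it appears as an additional hypothesis throughout the theory of exact sequences of Hopf algebras~\cite{Schn93,Tak94,AD}.
Montgomery asked whether it is automatic~\cite[Question~3.5.4]{Mon}.
This is the case if $H$ is commutative~\cite{Tak79}, pointed~\cite{Rad}, finite-dimensional~\cite{NZ}, or cosemisimple~\cite{Chi14}; see~\cite{And} for a survey.
It is not the case in general.
Schauenburg~\cite{Scha} found counterexamples in which the antipode of $A$ is not bijective, and Skryabin~\cite{Sk25b} found counterexamples in which $A$ is finite-dimensional.

Skryabin's examples are ruled out by a mild ring-theoretic condition.
An algebra is \emph{weakly finite} if every square matrix over it with a one-sided inverse is invertible.
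This covers all noetherian, PI, and residually finite-dimensional algebras.
The flatness theorems that we know of in this setting restrict the size of $A$.
It has to be finite-dimensional~\cite{Sk07}, commutative or close to it~\cite{AG,Sk08}, or noetherian with $H$ noetherian and residually finite-dimensional~\cite{Sk21}.

Here we consider the problem of determining all faithfully flat Hopf subalgebras of a weakly finite Hopf algebra.
There is an evident necessary condition: $A$ must be equal to its \emph{dominion}
\[
  \widehat A=\{\,h\in H\mid h\otimes 1=1\otimes h \text{ in } H\otimes_AH\,\},
\]
see~\cite{Chi10,Sk25a}.
The first term of an exact sequence always satisfies this condition, and the question is whether it is sufficient.

\medskip
Our criterion has a parallel in the work of Halbig, Saracco, and Zorman on gabi-monads~\cite{HSZ}.
They begin with an internal hom, and show that the remaining Hopf structure exists precisely when a family of mates, parametrised by the algebras of the monad, is invertible.
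We also begin with an internal hom.
Two $H$-comodules $U$ and $W$ have an internal hom $[U,W]_A$ with values in $A$-comodules, whether or not $H$ is flat.
Each $f\in[U,W]_A$ has a mate $\gamma^N_f\colon U\otimes N\to W\otimes N$ for every $A$-module $N$.
If $f$ is bijective, then its mate is invertible whenever $N$ is an $H$-module.
Faithful flatness turns out to be invertibility for all the other parameters.

\begin{repA}
Let $H$ be a weakly finite Hopf algebra with bijective antipode and let $A$ be a Hopf subalgebra.
The following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $H$ is faithfully flat as a left or as a right $A$-module;
\item $A=\widehat A$;
\item every square matrix over $A$ that is invertible over $H$ is invertible over $A$;
\item the mates of every bijective $f\in[U,W]_A$ are invertible;
\item for simple comodules $U$ and $W$, if $[U,W]_A\neq0$ then $[W,U]_A\neq0$.
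\end{enumerate}
\end{repA}

Condition (b) settles the flatness problem for exact sequences in this class of Hopf algebras.
It also shows that the coalgebra half of Montgomery's question has a positive answer there, with no assumption on $A$.

\begin{repB}
Let $H$ be a weakly finite Hopf algebra with bijective antipode.
For every Hopf subalgebra $A$, the Hopf algebra $H$ is faithfully flat over $\widehat A$ and faithfully coflat over $H/HA^+$.
Moreover, $H$ is faithfully flat over the Hopf kernel of every Hopf algebra map $H\to K$.
\end{repB}

Condition (e) only involves simple comodules, and this leads to a local-to-global principle.

\begin{repC}
Let $H$ be a weakly finite Hopf algebra with bijective antipode and let $A$ be a Hopf subalgebra.
Suppose that the coradical of $A$ lies in the subalgebra generated by Hopf subalgebras $A_i\subseteq A$ over which $H$ is faithfully flat.
Then $H$ is faithfully flat over $A$.
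\end{repC}

For instance, $A$ may be any pointed Hopf subalgebra, or may be generated by arbitrarily many commutative ones.

We do not decide whether a Hopf subalgebra \emph{with bijective antipode} of a weakly finite Hopf algebra can differ from its dominion.
Montgomery's question for such pairs, and its noetherian version in~\cite{And}, are therefore reduced to the existence of a proper inclusion that is a ring epimorphism, but are not answered.

The proofs draw on three sources.
Studying an object of a module category through its algebra of internal endomorphisms is the method of Etingof and Ostrik~\cite{EO}; compare also~\cite{CST}.
Lemma~\ref{lem:free} is Skryabin's freeness argument~\cite{Sk07}.
Finally, we find bijective elements of $[U,W]_A$ with the non-commutative rank formula~\cite{King,FR,IQS}.
Extremal subspaces similar to those of Section~\ref{sec:mates} were used by Bartholdi~\cite{Bar} to study amenability of cocommutative Hopf algebras.

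\medskip
The paper is organised as follows.
Section~\ref{sec:homs} introduces the internal homs and relates their mates to relative Hopf modules.
Section~\ref{sec:end} constructs Hopf modules that are projective over $A$, and Section~\ref{sec:mates} constructs bijections between powers of simple comodules.
These are combined in Section~\ref{sec:criterion} to prove the main theorem.
Section~\ref{sec:examples} contains the applications and two non-examples.

\section{Internal homs of comodules}\label{sec:homs}

Throughout, $k$ is a field, $H$ is a Hopf algebra over $k$ with bijective antipode $S$, and $A\subseteq H$ is a Hopf subalgebra.
This means that $A$ is a sub-bialgebra with $S(A)\subseteq A$; we do not require $S^{-1}(A)\subseteq A$.
We use Sweedler notation without summation signs and put $A^+=A\cap\ker\varepsilon$.
Unless stated otherwise, a \emph{comodule} is a finite-dimensional right $H$-comodule.
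It is an \emph{$A$-comodule} if its coaction has coefficients in $A$.

\subsection{Weakly finite algebras}

\begin{definition}
An algebra $B$ is \emph{weakly finite} if $xy=1$ implies $yx=1$ in $M_n(B)$ for all $n$.
Equivalently, every surjective endomorphism of a finitely generated free left, or right, $B$-module is bijective.
\end{definition}

This property passes to subalgebras, opposite algebras, and matrix algebras.
Hence, if $B$ is weakly finite, then so is $F\otimes B$ for every finite-dimensional algebra $F$.

\subsection{Internal homs and their mates}

We regard elements of $\Hom_k(U,W)\otimes H$ as maps $U\otimes H\to W\otimes H$ of right $H$-modules.
The coaction of a comodule $U$ is then an element $T_U\in\End_k(U)\otimes H$, which is invertible:
\[
  T_U(u\otimes h)=u_0\otimes u_1h,\qquad T_U^{-1}(u\otimes h)=u_0\otimes S(u_1)h .
\]
If $T_U=(t_{ij})$ in some basis, then the transpose of $T_U$ is invertible as well, and its inverse has the entries $S^{-1}(t_{ij})$.
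Thus we have the following observation.

\begin{lemma}\label{lem:transpose}
One has $S^{-1}(A)\subseteq A$ if and only if the transpose of $T_E$ is invertible over $A$ for every $A$-comodule $E$.\qed
\end{lemma}

For a comodule $E$, we write $E^\vee$ for the dual vector space with the coaction, defined using $S^{-1}$, for which the canonical maps $E\otimes E^\vee\to k$ and $k\to E^\vee\otimes E$ are colinear.

The usual internal hom of two comodules is $[U,W]=\Hom_k(U,W)$ with the coaction
\begin{equation}\label{eq:delta}
  \delta(f)=T_W\,(f\otimes1)\,T_U^{-1}.
\end{equation}
Evaluation $[U,W]\otimes U\to W$ is colinear, and $\delta(gf)=\delta(g)\delta(f)$.

\begin{definition}
The \emph{$A$-valued internal hom} of $U$ and $W$ is
\[
  [U,W]_A=\{\,f\in[U,W]\mid \delta(f)\in[U,W]\otimes A\,\}.
\]
For $f\in[U,W]_A$ and a left $A$-module $N$, the \emph{mate} $\gamma_f^N\colon U\otimes N\to W\otimes N$ is the action of $\delta(f)$.
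\end{definition}

By coassociativity, $[U,W]_A$ is the largest $A$-subcomodule of $[U,W]$.
For an $A$-comodule $E$, colinear maps $E\otimes U\to W$ therefore correspond to colinear maps $E\to[U,W]_A$.
In particular, if $W$ is simple, then
\begin{equation}\label{eq:quotient}
  [U,W]_A\neq0\iff W\text{ is a quotient of }E\otimes U\text{ for some $A$-comodule }E.
\end{equation}

\begin{remark}
The mates that detect the Hopf property in~\cite[Section~4.2]{HSZ} are, for a Hopf algebra, given by $h\otimes n\mapsto h_1\otimes S(h_2)n$.
This is the formula for $T_U^{-1}$.
If $N$ is an $H$-module, then $\gamma_f^N$ is obtained by transporting $f\otimes N$ along these isomorphisms.
For a general $A$-module the outer factors in~\eqref{eq:delta} do not act, and only their product does.
\end{remark}

\begin{lemma}\label{lem:mates}
For a bijective $f\in[U,W]_A$, the following are equivalent: $\gamma_f^N$ is invertible for all $N$; $\gamma^A_f$ is invertible; $f^{-1}\in[W,U]_A$.
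\end{lemma}
\begin{proof}
The inverse of the matrix $\delta(f)$ over $H$ is $\delta(f^{-1})$.
Each condition says that $\delta(f)$ is invertible over $A$.
\end{proof}

\subsection{Relative Hopf modules}

Let $\cH$ be the category of right $A$-modules $M$, of any dimension, with a left $H$-coaction $\lambda$ such that $\lambda(ma)=m_{-1}a_1\otimes m_0a_2$.
It is abelian, with kernels and cokernels computed in vector spaces, and it contains $H$ and $H/A$.

Since $S$ is bijective, $u\mapsto S(u_1)\otimes u_0$ identifies right comodules with left comodules.
For a comodule $U$, we let $P(U)\in\cH$ be the free module $U\otimes A$ with
\[
  \lambda(u\otimes a)=S(u_1)a_1\otimes u_0\otimes a_2 .
\]
The functor $P$ is exact, and morphisms $P(U)\to M$ are the same as left colinear maps $U\to M$.

\begin{lemma}\label{lem:P}
Let $U$ and $W$ be comodules.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
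\item The map $f\mapsto\gamma_f^A$ is a bijection $[U,W]_A\to\cH(P(U),P(W))$, compatible with composition.
\item For every $A$-comodule $E$, we have $P(E\otimes U)\cong P(U)^{\dim E}$.
\item Every non-zero $M\in\cH$ receives a non-zero morphism from $P(V)$ for some simple comodule $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Give $W\otimes H$ the left coaction defined by the same formula as for $P(W)$.
Then $T_W^{-1}$ is an isomorphism from $W\otimes H$ to the cofree left comodule on the vector space $W$.
The left colinear maps from $U$ to this cofree comodule are the maps $u\mapsto f(u_0)\otimes S(u_1)$ with $f\in\Hom_k(U,W)$.
Hence the left colinear maps $U\to W\otimes H$ are the maps $u\mapsto\delta(f)(u\otimes1)$.
Such a map lands in $W\otimes A$ if and only if $f\in[U,W]_A$.

(2) Let $(e_i)$ be a basis of $E$ and put $f_i(u)=e_i\otimes u$.
Then $\delta(f_i)$ is $f_i\otimes 1$ followed by $T_E$, acting on the factors $E$ and $H$.
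So $f_i\in[U,E\otimes U]_A$, and the induced morphism $P(U)^{\dim E}\to P(E\otimes U)$ is given by the matrix $T_E$.
This matrix is invertible over $A$.

(3) The object $M$ has a simple left subcomodule.
\end{proof}

\section{Internal endomorphisms of a simple comodule}\label{sec:end}

From now on, $H$ is weakly finite, except where the contrary is said in Section~\ref{ssec:non}.
In this section we filter $P(U)$, for a simple comodule $U$, by Hopf modules that are projective over $A$.
No assumption on $A$ is needed for this.

\subsection{A freeness lemma}

Let $(R,\delta)$ be a finite-dimensional right $H$-comodule algebra.
An ideal of $R$ is \emph{costable} if it is a subcomodule.
An \emph{equivariant module} is a comodule $(M,\rho)$ with a left $R$-action such that $\rho(rm)=\delta(r)\rho(m)$.
The following argument is due to Skryabin~\cite[Section~3]{Sk07}; we include it in the form that we need.

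\begin{lemma}\label{lem:free}
Let $M\neq0$ be an equivariant module such that $JM=M$ for every non-zero costable ideal $J$ of $R$.
Then $M^n$ is a free $R$-module for some $n\geq1$.
\end{lemma}
\begin{proof}
Choose a maximal ideal $\fp$ for which $\dim(M/\fp M)/\dim(R/\fp)$ is as large as possible, and write this positive number as $m/n$.
By Nakayama's lemma, $M^n$ is generated by $m$ elements $x_1,\dots,x_m$.
Moreover, $M^n/\fp M^n\cong(R/\fp)^m$.

We have $x\otimes1=(1\otimes S^{-1}(x_2))(x_0\otimes x_1)$ for $x\in M^n$, where the subscripts are now Sweedler indices.
So the elements $\rho(x_i)$ generate $M^n\otimes H$ as a left $R\otimes H$-module.
Their images generate $(M^n/\fp M^n)\otimes H$, which is free of rank $m$ over the weakly finite algebra $(R/\fp)\otimes H$.
These images therefore form a basis.

Suppose that $\sum r_ix_i=0$.
Then $\sum\delta(r_i)\rho(x_i)=0$, so every $r_i$ lies in $J=\delta^{-1}(\fp\otimes H)$.
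This is a costable ideal contained in $\fp$.
Since $\fp M\neq M$, our hypothesis forces $J=0$.
Thus $x_1,\dots,x_m$ is a basis of $M^n$.
\end{proof}

\subsection{Standard Hopf modules}

Let $U$ be a simple comodule and put $R=[U,U]_A$.
This is an $A$-comodule algebra, and $U$ is a faithful equivariant module over it.
By Lemma~\ref{lem:P}, $R$ is also the endomorphism algebra of $P(U)$.
For a finite-dimensional right $R$-module $X$, we can thus form
\[
  M_X=X\otimes_RP(U)\in\cH .
\]
We call $M_X$ a \emph{standard Hopf module of type $U$} if $X$ is simple.

\begin{proposition}\label{prop:standard}
Let $X$ be a finite-dimensional right $R$-module.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item The functor $X\mapsto M_X$ is exact, and $M_X$ is a projective $A$-module.
\item The object $M_X$ embeds in a finite power of $P(U)$.
\item The canonical map $X\to\cH(P(U),M_X)$ is bijective.
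\end{enumerate}
In particular, $P(U)$ has a finite filtration by standard Hopf modules of type $U$, and each of them is a quotient of $P(U)$.
\end{proposition}
\begin{proof}
If $J$ is a non-zero costable ideal, then $JU$ is a non-zero subcomodule, so $JU=U$.
Lemma~\ref{lem:free} gives $U^n\cong R^m$ for some $n,m\geq1$.
But then $JU=U$ implies $J=R$.
Hence Lemma~\ref{lem:free} applies to every non-zero equivariant module.

The comodule $R^\vee$ is an equivariant module, with the action dual to right multiplication.
So $(R^\vee)^l\cong R^l$ for some $l\geq 1$.
Dualising, we see that $R$ is an injective cogenerator of right $R$-modules.
Consequently, there is an exact sequence
\begin{equation}\label{eq:copres}
  0\to X\to R^a\to R^b .
\end{equation}

(1) As an $R$-$A$-bimodule, $P(U)^n$ is the sum of $m$ copies of $R\otimes A$, on which $r\in R$ acts by left multiplication with $\delta(r)$.
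The map $T_R\colon R\otimes A\to R\otimes A$, $s\otimes a\mapsto\delta(s)(1\otimes a)$, is bijective and right $A$-linear.
It intertwines multiplication by $r\otimes1$ with multiplication by $\delta(r)$.
So $P(U)^n\cong(R\otimes A)^m$, where the right-hand side now has the obvious bimodule structure.
It follows that $M_X^n\cong(X\otimes A)^m$ as right $A$-modules, naturally in $X$.

(2) Apply the exact functor of (1) to~\eqref{eq:copres}.

(3) Both sides are left exact in $X$, and the map is bijective for $X=R$.
Now use~\eqref{eq:copres}.

For the last assertion, take a composition series of $R$, and note that every simple module is a quotient of $R$.
\end{proof}

\section{Bijections in the internal hom}\label{sec:mates}

To make use of invertible mates, we have to find bijective elements of $[U,W]_A$.
We will see that they exist after passing to suitable powers of $U$ and $W$.

\subsection{Extremal subspaces}

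Let $U$ and $W$ be vector spaces of the same finite dimension and let $E\subseteq\Hom_k(U,W)$ be a subspace.
For a subspace $K\subseteq U$, put
\[
  \Phi(K)=\dim K-\dim EK,\qquad\kappa=\max_K\Phi(K).
\]
We call $K$ \emph{extremal} if $\Phi(K)=\kappa$.
Since $\Phi(K+K')+\Phi(K\cap K')\geq\Phi(K)+\Phi(K')$, there is a smallest extremal subspace.

Elements of $E\otimes M_d(k)$ are maps $U^d\to W^d$ whose kernels have dimension at least $d\kappa$.
The non-commutative rank formula says that this bound is attained.

\begin{theorem}[{\cite[Theorem~1.5]{IQS}, see also \cite{King,FR}}]\label{thm:ncrank}
There exist $d\geq1$ and $f\in E\otimes M_d(k)$ with $\dim\ker f=d\kappa$.
\end{theorem}

\begin{remark}
The theorem is usually stated over sufficiently large fields.
If $k$ is finite, apply it over an extension of large degree $r$ and restrict scalars.
This gives $f\in E\otimes M_{dr}(k)$ and a subspace $K\subseteq U^r$ with $\dim\ker f=d(\dim K-\dim EK)$.
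Filtering $U^r$ by its summands shows that $\dim K-\dim EK\leq r\kappa$, as required.
\end{remark}

\begin{proposition}\label{prop:extremal}
Let $U$ and $W$ be comodules of the same dimension and let $E\subseteq[U,W]$ be a subcomodule.
Then the smallest extremal subspace $K_0$ is a subcomodule of $U$.
\end{proposition}
\begin{proof}
Consider the right $H$-modules
\[
  L=T_U^{-1}(K_0\otimes H)\subseteq U\otimes H,\qquad L'=T_W^{-1}(EK_0\otimes H)\subseteq W\otimes H .
\]
For $e\in E$, we have $(e\otimes1)T_U^{-1}=T_W^{-1}\delta(e)$ and $\delta(e)\in E\otimes H$.
Hence $(e\otimes1)L\subseteq L'$.

Choose $f\in E\otimes M_d(k)$ as in Theorem~\ref{thm:ncrank} and put $\tilde f=f\otimes1$, so that $\tilde f(L^d)\subseteq L'^d$.
Write $U^d\otimes H=L^d\oplus C$ with $C$ free of rank $d(\dim U-\dim K_0)$.
Let $\pi$ be an $H$-linear projection of $W^d\otimes H$ onto $\im f\otimes H$, and define
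\[
  \theta\colon L'^d\oplus C\to\im f\otimes H,\qquad\theta(l,c)=\pi(l)+\tilde f(c).
\]
This map is surjective, because $\tilde f(x+c)=\theta(\tilde f(x),c)$ for $x\in L^d$ and $c\in C$.
Its source and target are both free of rank $d(\dim U-\kappa)$.
As $H$ is weakly finite, $\theta$ is bijective.
We claim that
\begin{equation}\label{eq:two}
  L'^d\subseteq\im\tilde f\qquad\text{and}\qquad\tilde f^{-1}(L'^d)=L^d .
\end{equation}
Indeed, given $l\in L'^d$, write $\pi(l)=\tilde f(x+c)$ with $x\in L^d$ and $c\in C$.
Then $\theta(l-\tilde f(x),-c)=0$, so $l=\tilde f(x)$.
If $c\in C$ satisfies $\tilde f(c)\in L'^d$, then $\theta(\tilde f(c),-c)=0$, so $c=0$.

Now let $K=\{u\in U\mid u\otimes1\in L\}$ and $K'=\{w\in W\mid w\otimes1\in L'\}$.
Then $EK\subseteq K'$.
By~\eqref{eq:two}, we have $K'^d\subseteq\im f$ and $f^{-1}(K'^d)\subseteq K^d$, whence
\[
  d\dim K\geq d\kappa+d\dim K'\geq d\kappa+d\dim EK .
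\]
So $K$ is extremal and contains $K_0$.
This says that $T_U(K_0\otimes1)\subseteq K_0\otimes H$.
\end{proof}

\subsection{Powers of simple comodules}

\begin{corollary}\label{cor:bijection}
Let $U$ and $W$ be simple comodules with $[U,W]_A\neq0$.
Then $[U^s,W^t]_A$ contains a bijection for some $s,t\geq1$.
\end{corollary}
\begin{proof}
Put $p=\dim W$ and $q=\dim U$, and consider
\[
  E=[U^p,W^q]_A=[U,W]_A\otimes M_{q\times p}(k).
\]
By Proposition~\ref{prop:extremal}, the smallest extremal subspace $K_0\subseteq U^p$ is a subcomodule.
Replacing $K_0$ by $M_p(k)K_0$ does not change $EK_0$, so extremality gives $K_0=M_p(k)K_0$.
Thus $K_0=K^p$ for a subcomodule $K\subseteq U$.
Either $K_0=0$, or $K_0=U^p$ and $EK_0=W^q$, since $W$ is simple.
In both cases $\kappa=0$.
Theorem~\ref{thm:ncrank} now yields a bijection in $E\otimes M_d(k)=[U^{pd},W^{qd}]_A$.
\end{proof}

\section{The flatness criterion}\label{sec:criterion}

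We say that $A$ is \emph{symmetric} in $H$ if $[U,W]_A\neq0$ implies $[W,U]_A\neq0$ for all simple comodules $U$ and $W$.
This is the condition under which the filtrations of Section~\ref{sec:end} are composition series.

\begin{proposition}\label{prop:symmetric}
Suppose that $A$ is symmetric in $H$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Every standard Hopf module is a simple object of $\cH$.
\item Every object of $\cH$ is a projective $A$-module.
\item If $U$ is a simple comodule and $E$ is an $A$-comodule, then $[U,W]_A\neq0$ for every composition factor $W$ of $E\otimes U$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $M_X$ be standard of type $U$; it is non-zero by Proposition~\ref{prop:standard}(3).
Let $M\subseteq M_X$ be a non-zero subobject, and choose a non-zero morphism $P(W)\to M$ with $W$ simple.
As $M_X$ embeds in a power of $P(U)$, we get $[W,U]_A\neq0$, and hence $[U,W]_A\neq0$.
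By~\eqref{eq:quotient} and Lemma~\ref{lem:P}(2), $P(W)$ is a quotient of a power of $P(U)$.
So there is a non-zero morphism $P(U)\to M$.
Thus $\cH(P(U),M)$ is a non-zero submodule of the simple module $\cH(P(U),M_X)\cong X$, and the two are equal.
The images of the morphisms $P(U)\to M_X$ span $M_X$, so $M=M_X$.

(2) By (1) and Proposition~\ref{prop:standard}, $P(U)$ has finite length for every simple $U$, and its composition factors are standard of type $U$.
By Lemma~\ref{lem:P}(3), every non-zero object of $\cH$ therefore has a standard subobject.
Transfinite induction writes any $M\in\cH$ as the union of a continuous well-ordered chain with standard factors.
These factors are projective over $A$, so $M$ is their direct sum as an $A$-module.

(3) The object $P(W)$ is a non-zero subquotient of $P(E\otimes U)\cong P(U)^{\dim E}$.
It thus has a standard subobject of type $U$, which is a quotient of $P(U)$.
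Hence $[U,W]_A\cong\cH(P(U),P(W))\neq0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a weakly finite Hopf algebra with bijective antipode and let $A$ be a Hopf subalgebra.
The following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $H$ is faithfully flat as a left or as a right $A$-module;
\item $A=\widehat A$;
\item every square matrix over $A$ that is invertible over $H$ is invertible over $A$;
\item for all comodules $U$ and $W$, every bijective $f\in[U,W]_A$, and every left $A$-module $N$, the mate $\gamma^N_f$ is invertible;
\item $A$ is symmetric in $H$.
\end{enumerate}
In this case the antipode of $A$ is bijective, and $H$ is a projective generator both as a left and as a right $A$-module.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b) is faithfully flat descent: the complex $0\to A\to H\to H\otimes_AH$, with last map $h\mapsto h\otimes1-1\otimes h$, becomes exact after tensoring with $H$ on either side.

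(b)$\Rightarrow$(c).
Let $(a_{ij})$ be a matrix over $\widehat A$ with inverse $(b_{ij})$ over $H$.
Elements of $\widehat A$ can be moved across the tensor sign in $H\otimes_AH$, so
\begin{equation}\label{eq:inverse}
  b_{ij}\otimes1=\sum_{l,m}b_{il}\otimes a_{lm}b_{mj}=\sum_{l,m}b_{il}a_{lm}\otimes b_{mj}=1\otimes b_{ij}.
\end{equation}
Thus $b_{ij}\in\widehat A$.

(c)$\Rightarrow$(d) holds because $\delta(f)$ is invertible over $H$.

(d)$\Rightarrow$(e).
Let $U$ and $W$ be simple with $[U,W]_A\neq0$.
By Corollary~\ref{cor:bijection}, there is a bijection $f\in[U^s,W^t]_A$.
By Lemma~\ref{lem:mates}, its inverse lies in $[W^t,U^s]_A=[W,U]_A\otimes M_{s\times t}(k)$.
So $[W,U]_A\neq0$.

(e)$\Rightarrow$(a).
By Proposition~\ref{prop:symmetric}, $H/A$ is a projective right $A$-module.
Hence $H\cong A\oplus H/A$ is a projective generator on the right, and in particular faithfully flat.

Finally, (c) and Lemma~\ref{lem:transpose} give $S^{-1}(A)\subseteq A$.
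So $A^{\mathrm{op}}$ is a Hopf subalgebra of the weakly finite Hopf algebra $H^{\mathrm{op}}$.
It satisfies (c), which shows that $H$ is a projective generator on the left as well.
\end{proof}

In view of the theorem, we no longer specify a side when speaking of faithful flatness.

\section{Examples of faithfully flat Hopf subalgebras}\label{sec:examples}

We now apply the different conditions of Theorem~\ref{thm:main} in turn.
Dominions handle kernels and quotients, symmetry handles joins, and mates provide the basic examples from which joins can be formed.

\subsection{Kernels and exact sequences}

That the dominion of a Hopf subalgebra is again a Hopf subalgebra is known, see~\cite{Chi10}.
We include the short argument.

\begin{theorem}\label{thm:dominion}
Let $H$ be a weakly finite Hopf algebra with bijective antipode and let $A$ be any Hopf subalgebra.
Then $\widehat A$ is the smallest Hopf subalgebra containing $A$ over which $H$ is faithfully flat.
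Moreover, $H\widehat A^+=HA^+$, and $H$ is faithfully coflat as a left $H/HA^+$-comodule.
\end{theorem}
\begin{proof}
The dominion is a subalgebra containing $A$.
The map
\[
  H\otimes_AH\to H/HA^+\otimes H,\qquad x\otimes y\mapsto\overline{x_1}\otimes x_2y
\]
is bijective, with inverse $\overline x\otimes y\mapsto x_1\otimes S(x_2)y$.
Hence
\begin{equation}\label{eq:coinv}
  \widehat A=\{\,h\in H\mid\overline{h_1}\otimes h_2=\overline1\otimes h\,\},
\end{equation}
which is a right coideal.
In the same way, the bijection $H\otimes_AH\to H\otimes H/A^+H$, $x\otimes y\mapsto xy_1\otimes\overline{y_2}$, shows that $\widehat A$ is a left coideal.
So $\widehat A$ is a sub-bialgebra.

By~\eqref{eq:inverse}, $\widehat A$ contains the entries of the inverse of every matrix over $\widehat A$ that is invertible over $H$.
Applied to the matrices $T_E$ of its comodules, this gives $S(\widehat A)\subseteq\widehat A$.
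Thus $\widehat A$ is a Hopf subalgebra satisfying condition (c) of Theorem~\ref{thm:main}.
If $H$ is faithfully flat over a Hopf subalgebra $B\supseteq A$, then $\widehat A\subseteq\widehat B=B$.

Applying $\varepsilon$ to the second factor in~\eqref{eq:coinv} shows that $\widehat A^+\subseteq HA^+$, so $H\widehat A^+=HA^+$.
By Takeuchi's theorem~\cite[Theorem~1]{Tak79}, if $H$ is faithfully flat as a left module over a right coideal subalgebra $B$, then cotensoring with $H$ is an equivalence from right $H/HB^+$-comodules to relative Hopf modules.
In particular, this functor is exact and faithful.
Taking $B=\widehat A$ proves the last claim.
\end{proof}

The \emph{Hopf kernel} of a Hopf algebra map $\pi\colon H\to K$ is the largest Hopf subalgebra on which $\pi$ agrees with $h\mapsto\varepsilon(h)1$.
A sequence $A\hookrightarrow H\xrightarrow{\pi}K$ of Hopf algebras is \emph{exact}~\cite{AD} if $\pi$ is surjective, $\ker\pi=HA^+$, and $A=\{h\mid h_1\otimes\pi(h_2)=h\otimes1\}$.

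\begin{corollary}\label{cor:kernels}
Let $H$ be a weakly finite Hopf algebra with bijective antipode and let $\alpha,\beta\colon H\to B$ be algebra maps.
Then $H$ is faithfully flat over the largest Hopf subalgebra on which $\alpha$ and $\beta$ agree.
In particular, $H$ is faithfully flat over every Hopf kernel.
In every exact sequence $A\hookrightarrow H\to K$, the Hopf algebra $H$ is faithfully flat over $A$ and faithfully coflat over $K$.
\end{corollary}
\begin{proof}
Let $A$ be the Hopf subalgebra in question.
The map $H\otimes_AH\to B$, $x\otimes y\mapsto\alpha(x)\beta(y)$, is well defined, so $\alpha$ and $\beta$ agree on $\widehat A$.
By Theorem~\ref{thm:dominion} and maximality, $A=\widehat A$.
For an exact sequence, take $\alpha(h)=h_1\otimes\pi(h_2)$ and $\beta(h)=h\otimes1$.
\end{proof}

\subsection{Joins and coradicals}

\begin{theorem}\label{thm:joins}
Let $H$ be a weakly finite Hopf algebra with bijective antipode and let $A$ be a Hopf subalgebra.
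Let $(A_i)$ be a family of Hopf subalgebras of $A$ over which $H$ is faithfully flat, and suppose that the subalgebra $A'$ they generate contains the coradical of $A$.
Then $H$ is faithfully flat over $A$.
\end{theorem}
\begin{proof}
Each $A_i$ is stable under $S^{\pm1}$, and hence so is $A'$.
Every simple $A$-comodule is an $A'$-comodule.
For any $A$-comodule $E$, the transpose of $T_E$ is therefore block triangular in a suitable basis, with diagonal blocks that are invertible over $A'$.
By Lemma~\ref{lem:transpose}, $S^{-1}(A)\subseteq A$.

Let $\mathcal L$ be the class of $A$-comodules $E$ such that $[U,W]_A\neq0$ for every simple comodule $U$ and every composition factor $W$ of $E\otimes U$.
It contains $k$ and is closed under subquotients and extensions.
It contains all $A_i$-comodules, by Theorem~\ref{thm:main} and Proposition~\ref{prop:symmetric}(3).

The class $\mathcal L$ is also closed under tensor products.
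Indeed, let $E,E'\in\mathcal L$ and let $W$ be a composition factor of $E\otimes E'\otimes U$.
Then $W$ is a composition factor of $E\otimes V$ for some composition factor $V$ of $E'\otimes U$.
By~\eqref{eq:quotient}, there are $A$-comodules $F$ and $F'$ with surjections $F\otimes V\to W$ and $F'\otimes U\to V$.
So $W$ is a quotient of $F\otimes F'\otimes U$.

A simple $A$-comodule embeds in $A'$, and so is a subquotient of a finite direct sum of tensor products of $A_i$-comodules.
It follows that $\mathcal L$ contains all $A$-comodules.

Now let $U$ and $W$ be simple with $E=[W,U]_A\neq0$.
The evaluation $E\otimes W\to U$ corresponds to a non-zero colinear map $W\to E^\vee\otimes U$.
Since $S^{-1}(A)\subseteq A$, the dual $E^\vee$ is an $A$-comodule, so $[U,W]_A\neq0$.
Thus $A$ is symmetric in $H$, and Theorem~\ref{thm:main} applies.
\end{proof}

Condition (c) of Theorem~\ref{thm:main} is preserved by intersections.
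The Hopf subalgebras over which $H$ is faithfully flat therefore form a complete sublattice of the lattice of all Hopf subalgebras.

\subsection{Pointed Hopf subalgebras}

An algebra $B$ satisfies the \emph{strong rank condition} if there is no injective map $B^{n+1}\to B^n$ of right modules.
Non-zero commutative algebras and non-zero right noetherian algebras do.

\begin{lemma}\label{lem:src}
If $A$ has bijective antipode and satisfies the strong rank condition, then it satisfies condition \textnormal{(d)} of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Let $f\in[U,W]_A$ be bijective and put $n=\dim U$.
The morphism $\gamma_f^A\colon P(U)\to P(W)$ is injective, being a restriction of $\delta(f)$.
Suppose that its cokernel $Z\in\cH$ is non-zero, and choose a left subcomodule $Y\subseteq Z$ of finite dimension $m\geq1$.
Let $J=\{a\in A\mid Ya=0\}$, which is a proper right ideal.
For $a\in J$ and $y\in Y$, we have
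\[
  a_1\otimes ya_2=(S(y_{-1})\otimes1)\,\lambda(y_0a)=0,
\]
so $\Delta(J)\subseteq A\otimes J$.
Then $\varepsilon(a)1=a_2S^{-1}(a_1)\in J$, which shows that $\varepsilon(J)=0$.
Hence $a=a_1\varepsilon(a_2)=0$.

Thus $J=0$, and $A$ embeds in $Z^m$.
The preimage of this copy of $A$ in $P(W)^m\cong A^{nm}$ is free of rank $nm+1$, a contradiction.
So $\gamma_f^A$ is invertible, and we conclude by Lemma~\ref{lem:mates}.
\end{proof}

The antipode of a commutative Hopf algebra is bijective.
By a theorem of Sciandra~\cite[Theorem~6.1]{Sci}, so is that of a left or right noetherian one.
Combining Lemma~\ref{lem:src} with Theorem~\ref{thm:joins}, we obtain the following.

\begin{corollary}\label{cor:pointed}
Let $H$ be a weakly finite Hopf algebra with bijective antipode and let $A$ be a Hopf subalgebra.
Suppose that the coradical of $A$ lies in the subalgebra generated by the commutative and the right noetherian Hopf subalgebras of $A$.
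Then $H$ is faithfully flat over $A$.
In particular, this holds if $A$ is pointed.
\end{corollary}
\begin{proof}
For the last claim, note that a grouplike element generates a commutative Hopf subalgebra.
\end{proof}

Here $A$ itself need not satisfy the strong rank condition.
It may, for example, be the enveloping algebra of a free Lie algebra.

\begin{corollary}\label{cor:noetherian}
Let $H$ be a right noetherian Hopf algebra.
Then its Hopf kernels, its pointed Hopf subalgebras, and the dominions of all its Hopf subalgebras are right noetherian.
The same holds for arbitrary joins and intersections of right noetherian Hopf subalgebras.
\end{corollary}
\begin{proof}
The algebra $H$ is weakly finite, and its antipode is bijective by~\cite{Sci}.
By the results above, $H$ is faithfully flat over each of the listed subalgebras $A$.
So $IH\cap A=I$ for every right ideal $I$ of $A$, and the ascending chain condition descends.
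\end{proof}

\subsection{Two non-examples}\label{ssec:non}

The conditions of Theorem~\ref{thm:main} can fail for a weakly finite $H$.

\begin{example}
Let $k=\mathbb C$ and let $q\in\mathbb C^\times$ not be a root of unity.
Let $H$ be the Hopf algebra of matrix coefficients of the finite-dimensional type~$1$ modules over $U_q(\widehat{\mathfrak{sl}}_2)$.
Its antipode is bijective.
Restriction to finite-dimensional subcoalgebras of $U_q(\widehat{\mathfrak{sl}}_2)$ shows that $H$ is residually finite-dimensional, hence weakly finite.

The two-dimensional evaluation modules satisfy $V(z)^*\cong V(cz)$ and $V(z)^\vee\cong V(c^{-1}z)$, where $c=q^{\pm2}$ depends on conventions~\cite{CP}.
So the coefficients of the modules $V(c^j)$ with $j\geq0$ generate a Hopf subalgebra $A$.
The $q$-character is additive and multiplicative, and that of $V(z)$ is $Y_z+Y_{q^2z}^{-1}$~\cite{FrR}.
The variable $Y_{c^{-1}}$ therefore never has a positive exponent in the $q$-character of an $A$-comodule, and $V(1)^\vee$ is not an $A$-comodule.
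Thus $S^{-1}(A)\not\subseteq A$, and $H$ is not faithfully flat over $A$.
It is nevertheless faithfully coflat over $H/HA^+$, by Theorem~\ref{thm:dominion}.
\end{example}

On the other hand, the theorem does not hold for arbitrary Hopf algebras.

\begin{example}
A finite-dimensional Hopf subalgebra $A$ always satisfies condition (c), because a non-zero-divisor in $M_n(A)$ is invertible.
Skryabin~\cite{Sk25b} shows that every non-semisimple finite-dimensional Hopf algebra $A$ is contained in a Hopf algebra that is not flat over $A$.
\end{example}

\end{document}
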